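# Approximate amenability of projective tensor products: descent to the factors and a classification in the bounded case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that approximate amenability, bounded approximate amenability and bounded approximate contractibility pass from $A\widehat\otimes B$ to both factors, for arbitrary non-zero Banach algebras $A$ and $B$. For unital algebras we determine exactly when $A\widehat\otimes B$ has either bounded property; in particular, one factor must be amenable. We also determine when the tensor product of an arbitrary Banach algebra with an amenable one is boundedly approximately amenable. Finally, we give a commutative, unital, boundedly approximately contractible algebra whose tensor square is not approximately amenable.

## 1. Introduction

All Banach algebras are complex and non-zero. For $x$ in an $A$-bimodule, write $[a,x]=ax-xa$ and $\operatorname{ad}_x(a)=[a,x]$. Following [GL1, GLZ], we call $A$:

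- *approximately amenable* (AA) if every continuous derivation into a dual Banach $A$-bimodule is the pointwise norm limit of a net of inner derivations;
- *boundedly approximately amenable* (BAA) if this net of derivations can always be chosen bounded;
- *boundedly approximately contractible* (BAC) if such bounded nets exist for all Banach $A$-bimodules, dual or not.

Let $\pi$ denote the product map. The algebra $A$ is *pseudo-amenable* [GZ] if there is a net $(m_i)$ in $A\widehat\otimes A$ with $[a,m_i]\to0$ and $\pi(m_i)a\to a$ for all $a\in A$.

### Previous results

Theorem numbers for [GL2] refer to its arXiv version.

**From the product to the factors.** Ghahramani and Loy [GL2, Theorem 3.11] showed that amenability of $A\widehat\otimes B$ implies that of $A$ and $B$, removing a hypothesis of Johnson [J2]. If $A\widehat\otimes B$ is AA, BAA or BAC, their general theorem [GL2, Theorem 3.3] gives only the corresponding form of approximate *semi*-amenability of the factors. This property, developed in [GL3], is strictly weaker: $\ell^2$ has it but is not AA. Stronger conclusions required extra hypotheses:

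- All three properties pass to $A$ if some $b_0\in B$ lies outside the closure of $[b_0,B]$ [GL2, Theorem 3.4].
- BAA and BAC pass to both factors if one factor is unital [GL2, Theorem 3.6].
- If $A\widehat\otimes B$ is BAA and $A$ has a bounded approximate identity, then $A$ is AA [GL2, Theorem 3.9].
- AA passes to both factors if one has a central bounded approximate identity [GL2, Theorem 3.10].

**From the factors to the product.** Amenability passes to tensor products [J1, Proposition 5.4]. Choi and Ghahramani [CG, Proposition 4.1] proved the following.

> **(CG)** If $A$ is BAA and has a bounded two-sided approximate identity, and $B$ is amenable, then $A\widehat\otimes B$ is BAA.

On the other hand, there is a unital BAA algebra whose tensor square is not AA [GL2, Theorem 2.5]. It is built from the Ghahramani–Read algebra without a bounded approximate identity [GR1], and is neither commutative nor BAC.

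### New results

The main theorem removes all the extra hypotheses in the descent results.

**Theorem A.** *Let $A$ and $B$ be arbitrary Banach algebras. If $A\widehat\otimes B$ is AA, BAA, BAC or pseudo-amenable, then both $A$ and $B$ have the same property.*

For unital algebras and the bounded properties, a much stronger conclusion holds, and it is also sufficient.

**Theorem B.** *Let $A$ and $B$ be unital Banach algebras.*

1. *$A\widehat\otimes B$ is BAA if and only if one factor is amenable and the other is BAA.*
2. *$A\widehat\otimes B$ is BAC if and only if either both factors are amenable, or one is contractible and the other is BAC.*

Each property in Theorem B holds for $A$ if and only if it holds for the unitization $A^\#$; for BAA and BAC see [CGZ, Proposition 2.4]. So for arbitrary $A$ and $B$, the same conditions characterize when $A^\#\widehat\otimes B^\#$ is BAA or BAC.

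The next theorem replaces the hypothesis in (CG) by a necessary and sufficient one.

**Theorem C.** *Let $A$ and $B$ be Banach algebras with $\dim B\ge2$.*

1. *If $A\widehat\otimes B$ is BAA, then $A$ has a bounded left or a bounded right approximate identity.*
2. *If $B$ is amenable, then $A\widehat\otimes B$ is BAA if and only if $A$ is BAA and has a bounded left or a bounded right approximate identity.*

Finally, we strengthen the counterexample of [GL2].

**Theorem D.** *Let $\Lambda$ be the set of dyadic rationals in $[0,1)$, with product $\max$. The commutative unital algebra $A=\ell^1(\Lambda)$ is BAC, but $A\widehat\otimes A=\ell^1(\Lambda\times\Lambda)$ is not AA.*

That $\ell^1(\Lambda)$ is BAC is known [CGZ, §6]. The new assertion concerns its tensor square.

## 2. Preliminaries

We put $A^\#=A\oplus_1\mathbb C1$, even when $A$ is unital. A bounded linear map and its second adjoint are denoted by the same symbol. Module actions on biduals are the second adjoints of the original actions. Thus identities between compositions of bounded linear maps remain valid on biduals.

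A unital algebra $A$ is amenable if and only if it has a *virtual diagonal*: an element $d\in(A\widehat\otimes A)^{**}$ with $\pi d=1$ and $\operatorname{ad}_d=0$. It is contractible if and only if such a $d$ exists in $A\widehat\otimes A$.

Let $U=A^\#$. If $A$ is unital, we also allow $U=A$. A *diagonal net* for $A$ is a net $(M_i)$ in $(U\widehat\otimes U)^{**}$ such that
$$\pi M_i=1,\qquad \|[a,M_i]\|\to0\quad(a\in A).$$
It is *controlled* if $\sup_i\|\operatorname{ad}_{M_i}\|<\infty$. The following characterization is standard [GL1, GLZ, CGZ].

**Lemma 1.** *The algebra $A$ is AA if and only if it has a diagonal net. It is BAA if and only if it has a controlled diagonal net. It is BAC if and only if it has a controlled diagonal net in $U\widehat\otimes U$.*

*Proof.* First let $U=A^\#$. Approximate the derivation $a\mapsto a\otimes1-1\otimes a$, with values in $(\ker\pi)^{**}$ or $\ker\pi$ as appropriate, by $\operatorname{ad}_{n_i}$. Then put $M_i=1\otimes1-n_i$.

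Conversely, let $D:A\to X$ be a continuous derivation. Let $1$ act as the identity on $X$, put $D(1)=0$, and define $\varphi(x\otimes y)=xD(y)$. Then
$$\varphi[a,M_i]=[a,\varphi M_i]-D(a).$$
This gives the required approximation. When $X$ is a dual module, we compose with the canonical bimodule projection $X^{**}\to X$.

If $A$ has an identity $e$, we pass from $U=A^\#$ to $U=A$ by applying the natural homomorphism $A^\#\to A$ to both legs. We pass back by adding $(1-e)\otimes(1-e)$. ∎

**Lemma 2.** *Let $I$ be a Banach algebra, $w\in I^{**}$ and $q<1$. Suppose that $\|x-xw\|\le q\|x\|$ for all $x\in I$. Then some $E\in I^{**}$ satisfies $xE=x$ for all $x\in I$, and hence $I$ has a bounded right approximate identity. If $w\in I$, we may take $E\in I$. The left-handed statement also holds.*

*Proof.* The map $x\mapsto x-xw$ extends to a weak\*-continuous left $I$-module map $T:I^{**}\to I^{**}$ of norm at most $q$. Put $E=\sum_{n\ge0}T^nw$. Then
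$$xE=\sum_{n\ge0}T^n(xw)=\sum_{n\ge0}T^n(x-Tx)=x.$$
The theorems of Goldstine and Mazur now give a bounded right approximate identity. If $w\in I$, then $T(I)\subseteq I$, so $E\in I$. ∎

## 3. Proof of Theorem A

As in [J2, GL2], we apply functionals to the second tensor factor. The new point is that a combination of three such slices yields an exact commutator.

Put $C=A\widehat\otimes B$. Each hypothesis implies that the product of $C$ is not identically zero. This is clear for pseudo-amenability. For the other properties, suppose the product were zero. Then any non-zero bounded functional would be a derivation into $\mathbb C$ with zero actions, where all inner derivations vanish.

We can therefore choose $b,c\in B$ and $f\in(B^\#)^*$ with $f(bc)=1$. Define functionals on $B^\#$ by
$$g(z)=f(bzc),\qquad g_1(z)=f(zc),\qquad g_2(z)=f(bz).$$
Let $V=A^\#\widehat\otimes B^\#$. For $h\in(B^\#)^*$, define a bounded map $S_h:V\widehat\otimes V\to A^\#\widehat\otimes A^\#$ by
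$$S_h\big((x\otimes y)\otimes(x'\otimes y')\big)=h(yy')\,x\otimes x'.$$
We claim that for all $a\in A$ and $M\in(V\widehat\otimes V)^{**}$,
$$[a,S_gM]=S_{g_1}[a\otimes b,M]+S_{g_2}[a\otimes c,M]-S_f[a\otimes bc,M].\tag{1}$$

It suffices to check this for $M=(x\otimes y)\otimes(x'\otimes y')$. Put $r=x\otimes x'$ and $z=yy'$. Then
$$\begin{aligned}
S_{g_1}[a\otimes b,M]&=f(bzc)\,ar-f(zbc)\,ra,\\
S_{g_2}[a\otimes c,M]&=f(bcz)\,ar-f(bzc)\,ra,\\
S_f[a\otimes bc,M]&=f(bcz)\,ar-f(zbc)\,ra.
\end{aligned}$$
The first line plus the second minus the third is $f(bzc)(ar-ra)$. This proves (1).

Now let $(M_i)$ be a diagonal net for $C$. Regard it in $(V\widehat\otimes V)^{**}$ through the natural unital homomorphism $C^\#\to V$, and put $N_i=S_gM_i$. Then
$$\pi N_i=(\mathrm{id}\otimes g)\pi M_i=g(1)1=1.$$
By (1), $[a,N_i]\to0$ for every $a\in A$, and
$$\|\operatorname{ad}_{N_i}\|\le3\|f\|\,\|b\|\,\|c\|\,\|\operatorname{ad}_{M_i}\|,$$
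where the two operator norms are taken on $A$ and $C$, respectively. Moreover, if $M_i\in C^\#\widehat\otimes C^\#$, then $N_i\in A^\#\widehat\otimes A^\#$. By Lemma 1, each of AA, BAA and BAC passes to $A$.

If $(m_i)\subset C\widehat\otimes C$ witnesses pseudo-amenability, then $S_gm_i\in A\widehat\otimes A$, and $[a,S_gm_i]\to0$ by (1). Also
$$\pi(S_gm_i)a=(\mathrm{id}\otimes g_2)\big(\pi(m_i)(a\otimes c)\big)\longrightarrow g_2(c)a=a.$$
So $A$ is pseudo-amenable.

The assertions for $B$ follow by symmetry. ∎

## 4. Proof of Theorem B

Uniform approximate amenability implies amenability [GLZ, P], and uniform approximate contractibility implies contractibility [GL1]. We need a dual form of these facts, which we prove directly.

**Lemma 3.** *Let $B$ be unital and put $S=B\widehat\otimes B$. If $B$ is not amenable, there is $\Psi\in B^{***}$ with $\Psi(1)=1$ and*
$$|\Psi(\pi N)|\le2\|\operatorname{ad}_N\|\tag{2}$$
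*for all $N\in S^{**}$. If $B$ is not contractible, there is $\Psi\in B^*$ with $\Psi(1)=1$ such that (2) holds for all $N\in S$.*

*Proof.* We first show that if $N\in S^{**}$ satisfies $\pi N=1$ and $\|\operatorname{ad}_N\|<1$, then $B$ is amenable, and that $B$ is contractible if in addition $N\in S$.

Give $S$ the product of $B\widehat\otimes B^{\mathrm{op}}$, so that $(x\otimes y)N=xNy$. Then $I=\ker\pi$ is a closed left ideal of $S$, and $I^{**}$ is the kernel of $\pi$ in $S^{**}$. For $z=\sum_kx_k\otimes y_k\in I$ we have $\sum_kx_ky_k=0$, so
$$zN=-\sum_kx_k[y_k,N].$$
Hence $\|zN\|\le\|\operatorname{ad}_N\|\,\|z\|$.

Apply Lemma 2 to $w=1\otimes1-N\in I^{**}$. We obtain $E\in I^{**}$ with $zE=z$ for all $z\in I$. Then $d=1\otimes1-E$ satisfies $\pi d=1$ and $Id=0$. Since $b\otimes1-1\otimes b\in I$, we get $[b,d]=0$ for all $b\in B$. If $N\in S$, then $d\in S$. This proves the preliminary assertion.

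Suppose now that $B$ is not amenable, and consider the absolutely convex set
$$\Omega=\{\pi N:N\in S^{**},\ \|\operatorname{ad}_N\|\le\tfrac12\}\subseteq B^{**}.$$
For $N$ as in this definition, $N'=N+(1-\pi N)\otimes1$ satisfies $\pi N'=1$. Therefore
$$1\le\|\operatorname{ad}_{N'}\|\le\tfrac12+2\|1\|\,\|1-\pi N\|.$$
So $1$ is not in the norm closure of $\Omega$. By Hahn–Banach, some $\Psi\in B^{***}$ has $\Psi(1)=1$ and $|\Psi|\le1$ on $\Omega$. Scaling gives (2).

If $B$ is not contractible, use the same argument with $S$ and $B$ in place of their biduals. ∎

Put $R=A\widehat\otimes A$ and $S=B\widehat\otimes B$. We identify the tensor square of $A\widehat\otimes B$ with $R\widehat\otimes S$. The product map then becomes $\pi_A\otimes\pi_B$.

**Necessity in (1).** Suppose that $A\widehat\otimes B$ is BAA. Both factors are BAA by Theorem A. Assuming that $B$ is not amenable, we show that $A$ is amenable.

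Take a diagonal net $(M_i)\subset(R\widehat\otimes S)^{**}$ with $\|\operatorname{ad}_{M_i}\|\le K$, and take $\Psi$ from Lemma 3. Define a bounded linear map $P:(R\widehat\otimes S)^{**}\to R^{**}$ by
$$\langle PM,\phi\rangle=\Psi\big((\phi\otimes\pi_B)M\big)\qquad(\phi\in R^*),$$
and put $d_i=PM_i$.

Replacing $\phi$ by the functional $r\mapsto\phi([a,r])$ shows that
$$[a,d_i]=P[a\otimes1,M_i]\longrightarrow0\qquad(a\in A).$$
Taking $\phi=\chi\circ\pi_A$ with $\chi\in A^*$ gives $\langle\pi_Ad_i,\chi\rangle=\chi(1)\Psi(1)$. Thus $\pi_Ad_i=1$.

We next show that $(d_i)$ is bounded. For $\phi\in R^*$, put $N=(\phi\otimes\mathrm{id})M_i\in S^{**}$. Since
$$[b,N]=(\phi\otimes\mathrm{id})[1\otimes b,M_i],$$
we have $\|\operatorname{ad}_N\|\le K\|1_A\|\,\|\phi\|$. By (2),
$$|\langle d_i,\phi\rangle|=|\Psi(\pi_BN)|\le2K\|1_A\|\,\|\phi\|.$$
So $(d_i)$ has a weak\* cluster point, and any such point is a virtual diagonal for $A$.

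**Necessity in (2).** Suppose that $A\widehat\otimes B$ is BAC. Both factors are BAC by Theorem A. We may now take $M_i\in R\widehat\otimes S$, so the slices $N$ above belong to $S$. The same argument, using the second part of Lemma 3, shows that $A$ is amenable whenever $B$ is not contractible. By symmetry, if neither factor is contractible, both are amenable.

**Sufficiency.** In (1), this is (CG).

In (2), suppose first that both factors are amenable. Then $A\widehat\otimes B$ has a bounded approximate diagonal $(m_i)$, and $m_i+(1-\pi m_i)\otimes1$ is a controlled diagonal net in its tensor square.

Suppose instead that $d\in S$ is a diagonal for $B$ and that $(M_i)\subset R$ is a controlled diagonal net for $A$. Then $M_i\otimes d$ has product $1$, and
$$[a\otimes b,M_i\otimes d]=[a,M_i]\otimes bd.$$
The maps $\operatorname{ad}_{M_i\otimes d}$ are therefore uniformly bounded on $A\widehat\otimes B$. They tend to zero on elementary tensors, and hence everywhere. Lemma 1 completes the proof. ∎

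## 5. Proof of Theorem C

### Part (1)

We start with a classical variant of the Gelfand–Mazur theorem: if $\dim B\ge2$, then
$$\inf\{\|bc\|:b,c\in B,\ \|b\|=\|c\|=1\}=0.\tag{3}$$
Indeed, suppose that $\|bc\|\ge\kappa\|b\|\|c\|$ for all $b,c$, with $\kappa>0$. For $x\in B$, left multiplication by $x$ has an approximate eigenvalue $\lambda(x)$. Thus $xc_n-\lambda(x)c_n\to0$ for some unit vectors $c_n$. For each $b$ it follows that $(bx-\lambda(x)b)c_n\to0$, so $bx=\lambda(x)b$. This makes $\lambda$ an injective linear functional on $B$, a contradiction.

The estimate that follows develops an idea from the proof of [CGZ, Theorem 3.3].

Put $C=A\widehat\otimes B$. Take a diagonal net in $(C^\#\widehat\otimes C^\#)^{**}$ with $\|\operatorname{ad}_{M_i}\|\le K$, and write
$$M_i=1\otimes1-u_i\otimes1-1\otimes v_i+m_i,$$
where $u_i,v_i\in C^{**}$ and $m_i\in(C\widehat\otimes C)^{**}$. For $x\in C$,
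$$[x,M_i]=(x-xu_i)\otimes1-1\otimes(x-v_ix)+E_i(x),$$
where
$$E_i(x)=xm_i-m_ix-x\otimes v_i+u_i\otimes x.$$
The three terms of $[x,M_i]$ lie in different summands of an $\ell^1$-direct sum. Hence $v_ix\to x$ and $\|E_i(x)\|\le K\|x\|$. Direct expansion gives
$$E_i(xy)-E_i(x)y=x\,(ym_i-m_iy-y\otimes v_i)+x\otimes v_iy\qquad(x,y\in C).\tag{4}$$

Assume that $A$ has no bounded right approximate identity. By (3), choose unit vectors $b,c\in B$ such that $\delta=\|bc\|$ satisfies $K\delta<1$. Choose norm-one functionals $f,g\in B^*$ with $f(b)=g(c)=1$. We use the usual dual action $(y\omega)(z)=\omega(zy)$.

Fix finitely many $a_k\in A$ and $\psi_k\in A^*$, and put
$$y_k=a_k\otimes c,\qquad \omega_k=\psi_k\otimes g,\qquad
\rho=K\delta\sum_k\|a_k\|\|\psi_k\|+K\Big\|\sum_ka_k\psi_k\Big\|.$$
Apply $\mathrm{id}\otimes\omega_k$ to (4) with $y=y_k$, and sum over $k$. This gives
$$\sum_k(\mathrm{id}\otimes\omega_k)E_i(xy_k)-\Big(\mathrm{id}\otimes\sum_ky_k\omega_k\Big)E_i(x)=xW_i+\lambda_ix,\tag{5}$$
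where $W_i\in C^{**}$ does not depend on $x$, and $\lambda_i=\sum_k\langle v_iy_k,\omega_k\rangle$.

Take $x=a\otimes b$. Since
$$\|xy_k\|\le\delta\|a\|\|a_k\|\qquad\text{and}\qquad\sum_ky_k\omega_k=\Big(\sum_ka_k\psi_k\Big)\otimes cg,$$
the left side of (5) has norm at most $\rho\|a\|$. Applying $\mathrm{id}_A\otimes f$ yields
$$\|aw_i+\lambda_ia\|\le\rho\|a\|\qquad(a\in A),$$
where $w_i=(\mathrm{id}_A\otimes f(b\,\cdot))W_i\in A^{**}$.

If $|\lambda_i|>\rho$, Lemma 2 applied to $-w_i/\lambda_i$ would give $A$ a bounded right approximate identity. So $|\lambda_i|\le\rho$ for all $i$. Since $\lambda_i\to\sum_k\psi_k(a_k)$, we conclude that $|\sum_k\psi_k(a_k)|\le\rho$.

For $t=\sum_ka_k\otimes\psi_k\in A\otimes A^*$, write $\tau(t)=\sum_k\psi_k(a_k)$ and $\partial t=\sum_ka_k\psi_k$. With the projective norm on $A\otimes A^*$, we have proved that
$$|\tau(t)|\le K\delta\|t\|+K\|\partial t\|.$$
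By Hahn–Banach, the functional $(t,\partial t)\mapsto\tau(t)$ extends to $(A\otimes A^*)\oplus A^*$, dominated by the seminorm $(t,h)\mapsto K\delta\|t\|+K\|h\|$. Its restriction to the second summand is an element $w\in A^{**}$ satisfying
$$|\tau(t)-\langle w,\partial t\rangle|\le K\delta\|t\|.$$
Taking $t=a\otimes\psi$ gives $\|a-wa\|\le K\delta\|a\|$ for all $a\in A$. By Lemma 2, $A$ has a bounded left approximate identity. ∎

### Part (2)

We need a one-sided version of the hereditary property for ideals in [GL1, Corollary 2.3].

**Proposition 4.** *Let $J$ be a closed two-sided ideal in an AA (respectively, BAA) algebra $C$. If $J$ has a bounded left or a bounded right approximate identity, then $J$ is AA (respectively, BAA).*

*Proof.* Passing to opposite algebras if necessary, let $(e_\alpha)$ be a left approximate identity for $J$ bounded by $L$. Limits in $\alpha$ are taken along a fixed ultrafilter refining the order filter. Define
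$$\sigma:C^\#\widehat\otimes C^\#\to(J\widehat\otimes J)^{**},\qquad
\sigma(x\otimes y)=\text{weak}^*\text{-}\lim_\alpha\,xe_\alpha\otimes e_\alpha y.$$
This is a $C$-bimodule map of norm at most $L^2$. Extend it to a weak\*-continuous bimodule map from $(C^\#\widehat\otimes C^\#)^{**}$ to $(J\widehat\otimes J)^{**}$.

For $z\in J$ we have $xe_\alpha^2yz\to xyz$. Hence $\pi\sigma(Mz)=\pi(M)z$ in $J^{**}$, first for elementary tensors $M$, and then for all $M$ in the bidual by weak\* continuity.

Let $(M_i)$ be a diagonal net for $C$. Put $m_i=\sigma M_i$ and $v_i=\pi m_i$. Then
$$v_iz=z,\qquad zv_i-z=\pi[z,m_i]\qquad(z\in J).$$
Define
$$N_i=\text{weak}^*\text{-}\lim_\alpha\,(1-v_i)\otimes(1-e_\alpha)\in(J^\#\widehat\otimes J^\#)^{**}.$$
Since $v_ie_\alpha=e_\alpha$, we have $\pi N_i=1-v_i$. For $z\in J$, we also have $N_iz=0$ and $\|zN_i\|\le(1+L)\|z-zv_i\|$. Consequently
$$\pi(m_i+N_i)=1,\qquad \|[z,m_i+N_i]\|\le(2+L)L^2\|[z,M_i]\|.$$
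So $(m_i+N_i)$ is a diagonal net for $J$, and it is controlled if $(M_i)$ is. ∎

Necessity in Theorem C(2) follows from Theorem A and part (1).

For sufficiency, $A^\#\widehat\otimes B^\#$ is BAA by (CG). The amenable algebra $B$ has a bounded two-sided approximate identity. Tensoring it with the given one-sided approximate identity of $A$ gives a bounded one-sided approximate identity for the closed ideal $A\widehat\otimes B$. Proposition 4 now applies. ∎

## 6. Proof of Theorem D

### The algebra $A$ is BAC

We recall the construction from [CGZ, §6]. The identity of $A$ is $\delta_0$. For a finite set $F=\{0=t_0<\dots<t_r\}\subset\Lambda$, put
$$p_k=\delta_{t_k}-\delta_{t_{k+1}}\quad(k<r),\qquad p_r=\delta_{t_r},\qquad M_F=\sum_{k=0}^rp_k\otimes p_k.$$
The $p_k$ are idempotents with sum $1$, so $\pi M_F=1$.

Set $t_{r+1}=\infty$. We have $\delta_tp_k\in\{p_k,0\}$ unless $t_k<t<t_{k+1}$. So at most one summand contributes to $[\delta_t,M_F]$, and none does if $t\in F$. Therefore
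$$\|[x,M_F]\|\le8\sum_{t\notin F}|x(t)|\qquad(x\in A),$$
and $A$ is BAC by Lemma 1.

### The tensor square is not AA

For $n\ge1$, let $L_n=\{(2k+1)2^{-n-1}:0\le k<2^n\}$. These sets are pairwise disjoint. Define
$$a=\sum_{n\ge1}n^{-2}2^{-n}\sum_{t\in L_n}\delta_t\in A.$$
Put $R=A\widehat\otimes A$ and use the identification from Section 4. We shall prove that every $M\in(R\widehat\otimes R)^{**}$ with $(\pi\otimes\pi)M=1\otimes1$ satisfies
$$\|[a\otimes1,M]\|+\|[1\otimes a,M]\|\ge\frac1{18}.\tag{6}$$
This rules out a diagonal net. The proof ends with a telescoping sum, a device also used for non-approximate-amenability in [CG, §2].

For $t\in\Lambda$ with $t>0$, define characters on $A$ by
$$\chi_t(\delta_s)=\mathbf 1_{s\le t},\qquad \chi_t^-(\delta_s)=\mathbf 1_{s<t}.$$
Their difference $\varepsilon_t=\chi_t-\chi_t^-$ is the coefficient functional at $t$. For $N\in R$ we have $(\chi_t^-\otimes\chi_t^-)[a,N]=0$, and therefore
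$$(\varepsilon_t\otimes\chi_t^-)[a,N]=(\chi_t\otimes\chi_t^-)[a,N]=a(t)\,(\chi_t\otimes\chi_t^-)(N).\tag{7}$$

In $R^*=\ell^\infty(\Lambda\times\Lambda)$, put $g_0=\theta_0=0$ and, for $n\ge1$,
$$g_n=n^2\sum_{t\in L_n}\varepsilon_t\otimes\chi_t^-,\qquad
\theta_n=2^{-n}\sum_{t\in L_n}\chi_t\otimes\chi_t^-.$$
The summands of $g_n$ have disjoint supports. Together with (7), this gives
$$\|g_n\|\le n^2,\qquad \theta_n(N)=g_n([a,N])\quad(N\in R).\tag{8}$$

Define $\psi\in A^*$ by $\psi(\delta_s)=1-s$, and let $\theta=\psi\circ\pi$. Then
$$\theta(\delta_s\otimes\delta_{s'})=1-\max(s,s'),\qquad
\theta_n(\delta_s\otimes\delta_{s'})=2^{-n}\#\{t\in L_n:t\ge s,\ t>s'\}.$$
The number of points of $L_n$ in a subinterval of $[0,1]$ of length $\ell$ differs from $2^n\ell$ by at most $1$. Hence $h_n=\theta-\theta_n$ satisfies $\|h_n\|\le2^{-n}$. This also holds for $n=0$.

Summing the differences $h_n\otimes h_n-h_{n+1}\otimes h_{n+1}$ gives the norm-convergent expansion
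$$\theta\otimes\theta=\sum_{n\ge0}\Big((\theta_{n+1}-\theta_n)\otimes h_n+h_{n+1}\otimes(\theta_{n+1}-\theta_n)\Big).$$
Pair this with $M$. The left side gives $\psi(1)^2=1$, where $1=\delta_0$. By (8),
$$1=\sum_{n\ge0}\Big(\big\langle[a\otimes1,M],(g_{n+1}-g_n)\otimes h_n\big\rangle+\big\langle[1\otimes a,M],h_{n+1}\otimes(g_{n+1}-g_n)\big\rangle\Big).$$
Since $\sum_{n\ge0}2^{-n}\big(n^2+(n+1)^2\big)=18$, inequality (6) follows. ∎

## 7. The hypotheses of Theorem B

We show that neither boundedness nor unitality can be dropped from Theorem B.

Let $A=\ell^1(\mathbb N_0,\max)$. This unital algebra is not amenable, because the $\ell^1$-algebra of an infinite semilattice is never amenable [DN]. Put
$$p_k=\delta_k-\delta_{k+1},\qquad d_n=\sum_{k<n}p_k\otimes p_k,\qquad q_n=\delta_n\otimes\delta_n.$$
Then $\operatorname{ad}_{d_n}=0$, $\pi d_n=1-\delta_n$ and $\pi q_n=\delta_n$.

**Boundedness.** With $R=A\widehat\otimes A$, the element
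$$M=d_n\otimes(d_r+q_r)+q_n\otimes d_l+q_n\otimes q_l\in R\widehat\otimes R$$
has product $1\otimes1$. Estimating its three terms separately gives
$$\|[\delta_s\otimes\delta_t,M]\|\le2\|d_n\|\mathbf 1_{t>r}+2\|d_l\|\mathbf 1_{s>n}+2(\mathbf 1_{s>n}+\mathbf 1_{t>l}).$$
Given finitely many elements of $\ell^1(\mathbb N_0^2)$, we make their commutators with $M$ arbitrarily small by choosing first $l$, then $n$, and then $r$ large. So $A\widehat\otimes A$ is AA, although $A$ is not amenable.

By Theorem B, $A\widehat\otimes A$ is not BAA. The properties AA and BAA were first separated in [GR2]. Here they are separated by a commutative unital semigroup algebra.

**Unitality.** Let $J=\{x\in A:\sum_tx(t)=0\}$. Since $J^\#\cong A$, the algebra $J$ is not amenable. The idempotents $e_n=\delta_0-\delta_n$ form a bounded approximate identity for $J$, and $d_n\in J\widehat\otimes J$. With $E_n=e_n\otimes e_n$, the elements
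$$d_n\otimes d_n+(1-E_n)\otimes(1-E_n)$$
form a controlled diagonal net for $J\widehat\otimes J$, the first term being read through the identification of Section 4. Thus $J\widehat\otimes J$ is BAC although neither factor is amenable, while $J^\#\widehat\otimes J^\#$ is not even BAA.

Two questions are not settled here. One is whether the tensor product of an AA algebra and an amenable algebra must be AA. The other is whether every BAA algebra has a bounded one-sided approximate identity. By Theorem C, the latter is equivalent to asking whether $c_0\widehat\otimes A$ is BAA for every BAA algebra $A$.
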